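\documentclass{PHYEAUTH}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Limits on Electron Decay in Quantum Dots on Bulk Helium and on Helium Films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the decay rates of single-electron dots on helium without a short-wavelength cutoff. The two-ripplon vertex is bounded from both sides for any monotonic surface barrier. For a typical dot, the accepted two-ripplon rate is too large by at least a factor of 8, and the first excited Rydberg state decays mainly by emitting one phonon. A sum rule gives a lower bound on this decay for any in-plane confinement, normal magnetic field and electron-electron interaction. The bound is attainable within a factor of about 2. For in-plane transitions, phonon emission becomes exponentially weak on a thin film. At 5~GHz, a 101~nm film on a reflecting substrate reduces it more than 100 times for any pressing field. The total helium-induced decay rate at zero pressing field falls from $3\times10^4$~s$^{-1}$ to below $4\times10^2$~s$^{-1}$.
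\end{abstract}

\begin{keyword}
electrons on helium \sep quantum dots \sep energy relaxation \sep sum rules \sep phonon confinement
\PACS 73.21.-b \sep 03.67.Lx
\end{keyword}
\end{frontmatter}

An electron trapped above liquid $^4$He has no defects nearby, which makes its orbital states candidates for a qubit. One can use the two lowest states of motion normal to the surface (Rydberg states), about 120~GHz apart \cite{PD99}, or two states of in-plane vibrations, a few GHz apart \cite{Schuster10}. In-plane motion has recently been coupled strongly to a microwave photon \cite{Koolstra25}. For both qubits the lifetime $T_1$ is ultimately set by emission of helium excitations. Emission of one ripplon is exponentially weak in a dot. This leaves emission of two ripplons or of one phonon.

Existing results for these processes disagree. Dykman, Platzman and Seddighrad \cite{DPS03,DPS04} estimated $1/2T_1\lesssim10^4$~s$^{-1}$ for the Rydberg qubit and argued that a magnetic field would reduce the rate further. They assumed that vibrations with wavelengths comparable to the width of the surface decouple from the electron. Monarkha and coworkers \cite{Monarkha07,Monarkha10} kept short ripplons and treated the quadratic coupling to a finite barrier in first order. They found two-ripplon rates of order $10^6$~s$^{-1}$, which parabolic confinement and Landau quantization do not reduce substantially. Their theory was used to interpret the relaxation measured on $^3$He \cite{Kawakami21}. Dykman et al.\ \cite{Lamb17} showed, for an infinite wall, that virtual one-ripplon processes cancel the leading part of the two-ripplon coupling, but left the full relaxation problem open. For a 5~GHz in-plane qubit, Schuster et al.\ \cite{Schuster10} found a rate of $3\times10^4$~s$^{-1}$ from phonons and less than $10^3$~s$^{-1}$ from ripplon pairs.

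Here we obtain three results. The first is a two-sided bound on the two-ripplon vertex for an arbitrary barrier profile, Eq.~(\ref{Abounds}). The second is a lower bound on the decay rate of the Rydberg qubit in an arbitrary array of dots, Eq.~(\ref{floor}). It shows that the lifetime estimated in Refs.~\cite{DPS03,DPS04} cannot be reached once the cutoff is removed. The third, Eq.~(\ref{film}), shows that an in-plane qubit on a film of suitable thickness has a helium-limited lifetime much longer than any of the above estimates. We use the golden rule at zero temperature and treat helium as a harmonic continuum. All inequalities refer to this model, whose limitations are discussed at the end.

Helium fills the region $-h<z<0$. The electron potential above it is $-\Lambda/z+eE_\perp z$, with $E_\perp\ge0$. The wave functions $\psi_n(z)$ vanish at $z=0$, and we choose $\psi_n'(0)>0$. The force that the wall exerts on the electron has matrix elements
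\begin{equation}
F_{n1}=(\hbar^2/2m)\,\psi_n'(0)\psi_1'(0).
\end{equation}
We write $F=F_{21}$ for the Rydberg transition, of frequency $\Omega$, and $F=F_{11}$ for an in-plane transition. As in Ref.~\cite{DPS04}, the normal and in-plane motions separate, and electrons in different dots are distinguishable.

Numerical values refer to $E_\perp=0$, the benchmark used in Refs.~\cite{Schuster10,DPS03}. In this case $\hbar\Omega=3R/4$ and $F_{11}=8^{1/2}F_{21}=4R/r_B$, where $R=\hbar^2/2mr_B^2$ and $r_B=\hbar^2/m\Lambda=76$~\AA. We use the density $\rho=0.145$~g/cm$^3$, the surface tension $\sigma=0.37$~erg/cm$^2$, and the sound velocity $v_s=238$~m/s.

Let the electron pass from the in-plane state $|i\rangle$ to $|f\rangle$ and give helium the energy $\hbar\omega_f$ and the in-plane momentum $\hbar{\bf Q}$. The decay rate $\Gamma=1/T_1$ is
\begin{equation}
\label{rate}
\Gamma=\sum_f\int\frac{d^2Q}{(2\pi)^2}\,P_f(Q)\,G(Q,\omega_f).
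\end{equation}
Here $P_f(Q)$ is $|\langle f|e^{-i{\bf Qr}}|i\rangle|^2$ averaged over the directions of ${\bf Q}$. The function $G=G_{\rm ph}+G_{2r}$ describes emission of phonons and of ripplon pairs. It vanishes for $\omega<0$ and does not depend on the in-plane confinement.

We start with phonons. They couple to the electron by displacing the surface and by modulating the dielectric constant \cite{DPS03}, and we need the coherent sum of the two amplitudes. A mode with surface displacement $\xi e^{i{\bf Qr}}$ has the displacement field $\nabla\chi$, with $\chi=\xi e^{i{\bf Qr}}k^{-1}\sin kz$. Its relative density change is $K^2\chi$, where $K=\omega/v_s=(k^2+Q^2)^{1/2}$. Surface tension can be dropped from the boundary condition, since $\sigma Q/\rho v_s^2<10^{-2}$.

A helium sheet of thickness $\xi e^{i{\bf Qr}}$ at a distance $D$ from the electron creates the potential $-\Lambda\xi e^{i{\bf Qr}}Q{\rm K}_1(QD)/D$, where ${\rm K}_1$ is the modified Bessel function \cite{DPS03}. We use the representation
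\begin{equation}
\label{K1}
Q{\rm K}_1(QD)/D=\int_0^\infty dp\,s\,e^{-pD},
\end{equation}
with $s=(p^2-Q^2)_+^{1/2}$ and $(x)_+=\max(x,0)$. The displaced surface is such a sheet at $D=z$. Adding the density wave, integrated over depth, multiplies the integrand by $1-K^2/(p^2+k^2)=s^2/(s^2+K^2)$. Terms of order $(r_B/h)^3$ are neglected. The displaced wall contributes $F\xi$. The total matrix element is $M\xi e^{i{\bf Qr}}$, with
\begin{eqnarray}
\label{M}
&&M(Q,K)=M_0+\Lambda\int_0^\infty dp\,L(p)f(p),\\
&&f=p-\frac{s^3}{s^2+K^2},\qquad L=\langle1|e^{-pz}|n\rangle.\nonumber
\end{eqnarray}
Here $M_0=F-\Lambda\langle1|z^{-2}|n\rangle$. The equation of motion for $z$ gives $M_0=eE_\perp$ for $n=1$ and $M_0=-m\Omega^2z_{12}$ for $n=2$.

The product $\psi_1\psi_2$ has zero integral and changes sign once, from plus to minus. Hence $L\ge0$ and $M_0\ge0$ for both transitions. Further, $f\ge sK^2/(s^2+K^2)$, and
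\[
0\le\frac{\partial f}{\partial Q^2}=\frac{s(s^2+3K^2)}{2(s^2+K^2)^2}\le\frac{3f}{2K^2}.
\]
It follows that, for any pressing field,
\begin{equation}
\label{Mbounds}
1\le M(Q,K)/M(0,K)\le e^{3Q^2/2K^2}.
\end{equation}

Above a rigid bottom the allowed values of $k$ are $k_j=(j+1/2)\pi/h$. The zero-point amplitude is $|\xi|^2=\hbar k^2/\rho\omega ShK^2$, where $S$ is the area. This gives
\begin{equation}
\label{Gph}
G_{\rm ph}=\frac{2M^2k}{\hbar\rho\omega^2}\,{\mathcal C},\qquad
{\mathcal C}=\frac{\pi}{h}\sum_j\delta(k-k_j),
\end{equation}
for $Q<K$, and $G_{\rm ph}=0$ otherwise. By bulk helium we mean the case where an emitted phonon does not return to the electron. Then ${\mathcal C}=1$.

For $E_\perp=0$ the ratio $\mu(K)=M(0,K)/F$ is elementary. In the units $r_B=1$ we have $L=2^{3/2}p/(p+3/2)^4$ for $n=2$ and $L=8/(p+2)^3$ for $n=1$. Therefore
\begin{eqnarray}
\label{mu}
&&\mu_{21}=1-\tfrac83(J_0-4J_1+6J_2-4J_3+J_4),\nonumber\\
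&&\mu_{11}=2y^2(J_2-J_3),
\end{eqnarray}
with $y=2Kr_B/3$ in the first line and $y=Kr_B/2$ in the second. The integrals $J_n=\int_0^\infty dt\,(1+t)^{-n}/(t^2+y^2)$ follow from $J_0=\pi/2y$, $J_1=(J_0+\ln y)/(1+y^2)$, and
\[
(1+y^2)J_n=(n-1)^{-1}-J_{n-2}+2J_{n-1}.
\]

The largest phonon wave number in the problem is $K_\Omega=\Omega/v_s=24/r_B=0.32$~\AA$^{-1}$. Within hydrodynamics, a diffuse surface does not decouple such phonons. Let $\rho(z)$ fall monotonically to zero at $z_0$, with $v_s$ uniform. At normal incidence the displacement obeys $(\rho u')'=-K^2\rho u$ and $u'(z_0)=0$, so that
\[
(u^2+u'^2/K^2)'=-2\rho'u'^2/\rho K^2\ge0 .
\]
Thus $|u|\le u(z_0)$ everywhere, and $u(z_0)$ is no smaller than the bulk amplitude $u_b$. Integrating the wave equation inward gives $|u'|\le K^2u(z_0)(z_0-z)$. Hence $u\ge u_b[1-K^2(z_0-z)^2/2]$ as long as the bracket is positive. The electron penetrates only 2--3~\AA\ into the liquid, where the bracket exceeds $1/2$ even for $K=K_\Omega$. The diffuse layer can therefore change the wall term by a factor of order one at the highest frequencies, but cannot remove it. We use Eq.~(\ref{M}) below.

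We now turn to ripplon pairs. The ripplons have nearly opposite wave vectors, of length $q=(\rho\omega^2/4\sigma)^{1/3}$. For $\omega=\Omega$ this is $q_\Omega=29/r_B$. We describe the surface by a barrier $(\hbar^2/2m)\,b(z-\xi({\bf r}))$. The function $b$ is nonincreasing, equals $\kappa^2$ inside the liquid, and vanishes for $z>z_0$. Otherwise it is arbitrary. For a barrier height of 1~eV, $\kappa=0.51$~\AA$^{-1}$.

A pair is emitted by the term $\xi^2b''/2$ in first order and by the term $-\xi b'$ in second order. In the intermediate state the electron has the recoil energy $\hbar^2q^2/2m=(qr_B)^2R$. For $qr_B\gg1$ and $q\gg Q$, the other in-plane energies and the ripplon energy can be neglected in comparison with it. The intermediate wave function then extends only to a distance $1/q$ from the surface. In this region $\psi_n=\psi_n'(0)\varphi(z)$, where $\varphi$ decays into the liquid and
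\[
{\mathcal H}\varphi=0,\quad {\mathcal H}=-\partial_z^2+b,\quad \varphi'(z>z_0)=1 .
\]
The image potential gives corrections of relative order $\ln(qr_B)/qr_B$.

The pair amplitude is $2FA(q)\xi_q^2\langle f|e^{-i{\bf Qr}}|i\rangle$, where $\xi_q^2=\hbar q/2\rho\omega_qS$, $\omega_q=(\sigma q^3/\rho)^{1/2}$, and
\begin{equation}
\label{A}
A(q)=\tfrac12\int b''\varphi^2dz-\langle b'\varphi|g_q|b'\varphi\rangle,
\end{equation}
with $g_q=({\mathcal H}+q^2)^{-1}$. Summation over unordered pairs with $2\omega_q=\omega$ gives
\begin{equation}
\label{G2r}
G_{2r}=\frac{F^2A^2q}{3\rho\sigma\omega}=\frac{F^2\omega}{12\sigma^2}\left(\frac{A}{q}\right)^2 .
\end{equation}
The vertex of Refs.~\cite{Monarkha07,Monarkha10,Kawakami21} is the first term in Eq.~(\ref{A}). For an abrupt barrier it equals $\kappa$.

We will show that, for every profile, $A(q)$ increases with $q$ and
\begin{equation}
\label{Abounds}
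\frac{q}{1+q\ell}\le A(q)\le\kappa+q-(\kappa^2+q^2)^{1/2}.
\end{equation}
Here $\ell=\varphi(z_0)$ is the distance from the outer edge of the barrier to the extrapolated node of $\varphi$. The upper bound is an equality for an abrupt barrier, for which $\ell=1/\kappa$. For an infinite wall both bounds give $A=q$, in agreement with the level shift found in Ref.~\cite{Lamb17}.

Differentiating ${\mathcal H}\varphi=0$ gives ${\mathcal H}\varphi'=-b'\varphi$. Since $\varphi'$ is bounded, $\varphi'=-g_0b'\varphi$. The two terms in Eq.~(\ref{A}) therefore cancel at $q=0$, and
\[
A=\langle\zeta|{\mathcal B}|\zeta\rangle,\qquad {\mathcal B}=|b'|^{1/2}(g_0-g_q)|b'|^{1/2},
\]
where $\zeta=|b'|^{1/2}\varphi$. This function is normalized, because $\int|b'|\varphi^2dz=\int2b\varphi\varphi'dz=\int(\varphi'^2)'dz=1$. Since ${\mathcal H}\ge0$, the operator ${\mathcal B}$ is positive and increases with $q$. Hence $A$ increases, and $A\le{\rm Tr}\,{\mathcal B}$. For an abrupt barrier ${\mathcal B}$ has rank one and $A={\rm Tr}\,{\mathcal B}$.

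The trace does not depend on the profile. We write $g_q(z,z)=y_-y_+$, where $y_\pm$ solve $({\mathcal H}+q^2)y_\pm=0$, decay at $\pm\infty$, and satisfy $y_-'y_+-y_-y_+'=1$. The function $y_-'y_+'-(b+q^2)y_-y_+$ has the derivative $|b'|y_-y_+$. It equals $-(\kappa^2+q^2)^{1/2}$ in the liquid and $-q$ for $z>z_0$. Therefore
\[
\int|b'|\,g_q(z,z)\,dz=(\kappa^2+q^2)^{1/2}-q .
\]
Subtracting this from its value at $q=0$ gives the upper bound.

For the lower bound we write Eq.~(\ref{A}) as
\begin{equation}
\label{variational}
A=\min_w\int dz\,[w'^2+bw^2+q^2(w-\varphi')^2].
\end{equation}
Indeed, for $w=\varphi'+t$ the integral equals $\frac12\int b''\varphi^2dz-2\langle b'\varphi|t\rangle+\langle t|{\mathcal H}+q^2|t\rangle$, whose minimum is Eq.~(\ref{A}). The first-order vertex corresponds to the trial function $w=\varphi'$. Now fix $w(z_0)=w_0$. For $z<z_0$ we drop the term with $q^2$. The remainder is minimal for $w\propto\varphi$ and is at least $w_0^2/\ell$. The region $z>z_0$ contributes at least $q(1-w_0)^2$. The minimum of the sum over $w_0$ is $q/(1+q\ell)$, which completes the proof.

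As an example, consider a circular parabolic dot of frequency $\omega_\parallel$ in zero magnetic field. For the $\nu$th vibrational level $P_\nu=x^\nu e^{-x}/\nu!$, with $x=\hbar Q^2/2m\omega_\parallel$ \cite{DPS03}. Neglecting the weak $Q$-dependence of $G$, we have
\begin{equation}
\label{dot}
\Gamma=\frac{m\omega_\parallel}{2\pi\hbar}\sum_\nu G(0,\Omega-\nu\omega_\parallel).
\end{equation}
We take $\Omega=5.5\,\omega_\parallel$, or $\omega_\parallel/2\pi\approx22$~GHz, and use the upper bound for $A$. The six open channels have
\begin{center}
\begin{tabular}{c|cccccc}
$\nu$&0&1&2&3&4&5\\ \hline
$\mu_{21}$&0.82&0.79&0.75&0.68&0.57&0.34\\
$q/\kappa$&0.74&0.65&0.55&0.44&0.31&0.15\\
$A/\kappa$&0.50&0.46&0.41&0.35&0.27&0.14
\end{tabular}
\end{center}
With $A=\kappa$, Eq.~(\ref{dot}) would give $\Gamma_{2r}=5.0\times10^5$~s$^{-1}$. The complete vertex gives $\Gamma_{2r}\le5.9\times10^4$~s$^{-1}$, whatever the profile. The phonon rate is $\Gamma_{\rm ph}\approx1.05\,\Gamma_0$, where
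\begin{equation}
\Gamma_0=mF_{21}^2/\pi\hbar^2\rho v_s=2.9\times10^5~{\rm s}^{-1}.
\end{equation}
Phonons thus account for more than 80\% of the decay, and $T_1\approx3~\mu$s. The total rate happens to be close to the first-order two-ripplon rate, so a measured lifetime of this order does not identify the mechanism.

We next show that no choice of in-plane dynamics can greatly increase this lifetime on bulk helium. Let the in-plane Hamiltonian be
\[
H_\parallel=\sum\nolimits_a\tfrac12m{\bf v}_a^2+U({\bf r}_1,\ldots,{\bf r}_N),
\]
where ${\bf v}_a$ are the velocity operators in a normal magnetic field. The potential $U$ includes the electron-electron interaction and need not be harmonic or periodic. One electron, with coordinate ${\bf r}$ and velocity ${\bf v}$, is in the state $n=2$, and $|i\rangle$ is the ground state of $H_\parallel$. Then $\omega_f\le\Omega$ for all $f$. The identity $e^{i{\bf Qr}}H_\parallel e^{-i{\bf Qr}}=H_\parallel-\hbar{\bf Qv}+\hbar^2Q^2/2m$, averaged over the directions of ${\bf Q}$, gives the $f$-sum rule
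\begin{equation}
\sum\nolimits_fP_f\,\omega_f=\Omega-\hbar Q^2/2m,\qquad\sum\nolimits_fP_f=1 .
\end{equation}

Suppose that $G\ge C(\omega-cQ)_+$ for $\omega\le\Omega$, with constants $C,c\ge0$. The function $(x)_+$ is convex, so that
\[
\sum\nolimits_fP_fG\ge C\,(\Omega-cQ-\hbar Q^2/2m)_+ .
\]
We restrict the integral (\ref{rate}) to $Q<(2m\Omega/\hbar)^{1/2}$ and replace $cQ$ by its largest value in this range. The result is
\begin{equation}
\label{jensen}
\Gamma\ge\frac{mC\Omega^2}{4\pi\hbar}\left[1-(2mc^2/\hbar\Omega)^{1/2}\right]_+^2 .
\end{equation}
This argument is of the same type as Kr\"oger's bound on sums of Neumann eigenvalues \cite{Kroger92,Laptev97}.

Both channels satisfy the assumption. For ripplon pairs, Eqs.~(\ref{G2r}) and (\ref{Abounds}) give $c=0$ and $C=F^2a_*^2/12\sigma^2$, where
\[
a_*=\min_{q\le q_\Omega}A(q)/q\ge(1+q_\Omega\ell)^{-1}.
\]
For phonons, Eqs.~(\ref{Mbounds}) and (\ref{Gph}) and the inequality $k\ge K-Q$ give $c=v_s$ and $C=2F^2\mu_*^2/\hbar\rho v_s\Omega^2$, where $\mu_*=K_\Omega\min_{K\le K_\Omega}\mu(K)/K$. With $\beta=(2mv_s^2/\hbar\Omega)^{1/2}$ we obtain
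\begin{equation}
\label{floor}
\frac1{T_1}\ge\frac{\Gamma_0}{2}\mu_*^2(1-\beta)^2+\frac{mF_{21}^2\Omega^2a_*^2}{48\pi\hbar\sigma^2}.
\end{equation}

To find $\mu_*$ we set $\tau=K^2/(p^2+K^2)$. Since $\tau(2\tau-1)\ge-1/8$, Eq.~(\ref{M}) at $Q=0$ gives
\begin{eqnarray}
M-K\partial_KM&=&M_0+\Lambda\int dp\,pL\,\tau(2\tau-1)\nonumber\\
&\ge&M_0-(F-M_0)/8.\nonumber
\end{eqnarray}
Thus $\mu/K$ is nonincreasing, and $\mu_*=\mu(K_\Omega)$, whenever $M_0\ge F/9$. For $E_\perp=0$ we have exactly $M_0=F/9$, so that $\mu_*=0.817$, while $\beta=0.036$. The first term in Eq.~(\ref{floor}) is then $9\times10^4$~s$^{-1}$. By itself it limits $T_1$ to about 11~$\mu$s. For an abrupt barrier $a_*=0.67$, and the second term adds $4\times10^4$~s$^{-1}$.

The bound is nearly attained in a magnetic field with cyclotron frequency $\omega_c>\Omega\gg\omega_\parallel$. Only the lowest Landau level is then accessible. Its total weight is $\exp(-\hbar Q^2/2m\omega_c)$, and $\omega_f\approx\Omega$ \cite{DPS04}. Hence $\Gamma\approx(m\omega_c/2\pi\hbar)G(0,\Omega)$. For an abrupt barrier and $\omega_c$ just above $\Omega$, this is $2.8\times10^5$~s$^{-1}$, or 2.1 times the bound. A stronger field makes the decay faster.

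To escape the bound one has to change $G$ itself. Spontaneous emission can be inhibited by a cavity \cite{Kleppner81}, and phonon cavities have been proposed for semiconductor dots \cite{Debald02}. A helium film on a flat solid is such a cavity, and standing sound waves in helium films have been observed \cite{Anderson70}. A cavity is of little use at 120~GHz, however. A phonon splits into two at the rate $(\gamma+1)^2\hbar K^5/240\pi\rho$, where $\gamma\approx2.8$ is the Gr\"uneisen constant \cite{Maris77}. At $K=K_\Omega$ its mean free path is only about 50~nm. At 5~GHz the path is tens of centimeters, so the idea can be applied to the in-plane qubit.

Consider the transition from the first excited to the ground vibrational state of a circular parabolic dot, with $n=1$ and no magnetic field. The weak anharmonicity and anisotropy that single out the two qubit states are neglected. There is one decay channel, with $\omega=\omega_\parallel$ and $P=xe^{-x}/2$. We write $x=XQ^2/K^2$, where $X=\hbar\omega_\parallel/2mv_s^2\gg1$. On bulk helium, Eqs.~(\ref{rate}), (\ref{Mbounds}), (\ref{Gph}) and the inequality $k/K\ge1-x/X$ give
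\begin{equation}
\label{bulk}
\Gamma_{\rm ph}^{\rm bulk}\ge\Gamma_b\left(1-\frac2X\right),\quad
\Gamma_b=\frac{mM^2(0,K)}{2\pi\hbar^2\rho v_s}.
\end{equation}

In a film, energy conservation allows only the discrete values $Q_j=(K^2-k_j^2)^{1/2}$. Integration over $Q$ gives
\[
\Gamma_{\rm ph}^{\rm film}=\sum_{k_j<K}\frac{P(Q_j)M^2(Q_j,K)\,k_j^2}{\hbar\rho\omega_\parallel^2h}.
\]
With $x_j=X(1-k_j^2/K^2)$ and the upper bound in Eq.~(\ref{Mbounds}), we find
\begin{equation}
\label{film}
\frac{\Gamma_{\rm ph}^{\rm film}}{\Gamma_b}\le\frac{\pi\hbar}{mv_sh}\sum_{k_j<K}x_j\left(1-\frac{x_j}{X}\right)e^{-(1-3/X)x_j}.
\end{equation}
The right-hand side does not contain the pressing field.

Let the highest open mode have $k_j=K-\alpha\pi/h$, with $0<\alpha<1$. For $Kh\gg1$ the smallest of the $x_j$ is close to $\pi\alpha\hbar/mv_sh$. Phonon emission is therefore exponentially weak once $h$ is small compared to
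\[
\hbar/mv_s=0.49~\mu{\rm m}.
\]
No gap in the phonon spectrum is needed, and the film may be several wavelengths thick. The modes remain open, but each requires more in-plane momentum than the localized electron can supply. The mechanism that suppresses one-ripplon decay \cite{DPS03} is thereby extended to phonons.

For $\omega_\parallel/2\pi=5$~GHz we have $X=32.1$ and $Kr_B=1.00$. We choose $Kh=4.25\pi$, or $h=101$~nm. The next mode opens at 107~nm. There are four open modes, and the two smallest $x_j$ are 10.33 and 21.0. The right-hand side of Eq.~(\ref{film}) is $9.1\times10^{-3}$. Together with Eq.~(\ref{bulk}) this gives
\begin{equation}
\label{hundred}
\Gamma_{\rm ph}^{\rm film}<10^{-2}\,\Gamma_{\rm ph}^{\rm bulk}\qquad\mbox{for all }E_\perp\ge0 .
\end{equation}
For $E_\perp=0$, Eq.~(\ref{mu}) gives $\mu_{11}=0.158$ and $\Gamma_b=2.9\times10^4$~s$^{-1}$, in agreement with Ref.~\cite{Schuster10}. On the film the rate is below $2.7\times10^2$~s$^{-1}$.

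To benefit from this reduction we need a better estimate of the two-ripplon rate than the known $10^3$~s$^{-1}$. The ripplons do not feel the bottom, since $qh\approx46$. However, $qr_B=3.49$ is too small for the image potential to be dropped, as it was in Eq.~(\ref{A}). The recoil energy still exceeds $\hbar\omega_\parallel$ almost 400 times, and $q\gg Q$. The vertex $F_{11}A$ is therefore the second-order shift of the level $E_1$ by a static corrugation of wave number $q$, divided by the mean value of $\xi^2$.

We use an infinite wall and count $z$ from the corrugated surface. The potential then acquires the linear term $\xi W(z)$ and, on average, the quadratic term $\xi^2W'(z)$, where $W=eE_\perp+\Lambda z^{-2}[1-qz{\rm K}_1(qz)]$ \cite{DPS03,Lamb17}. The in-plane gradient becomes $\nabla-(\nabla\xi)\partial_z$. We expand the energy of the state $\psi_1(z)+\xi({\bf r})w(z)$, with $w(0)=0$, to second order and integrate the term with $W'$ by parts. This gives
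\begin{eqnarray}
\label{A11}
F_{11}A&=&\min_w\Big[\langle w|H_z-E_1|w\rangle+\frac{\hbar^2q^2}{2m}\|w-\psi_1'\|^2\nonumber\\
&&\qquad+\,2\langle w-\psi_1'|W|\psi_1\rangle\Big],
\end{eqnarray}
where $H_z$ is the Hamiltonian of normal motion. The direct coupling of Refs.~\cite{Schuster10,DPS03} corresponds to the trial function $w=0$.

For $E_\perp=0$ we take $w=\psi_1'(z)-\psi_1'(0)e^{-\lambda z}$. In the units $r_B=1$, and with $a=\lambda+1$, Eqs.~(\ref{K1}) and (\ref{A11}) give
\begin{eqnarray}
A&\le&\frac{(\lambda-1)^2+q^2}{2\lambda}-2\ln\frac{a^2}{4\lambda}\nonumber\\
&&-\,4\left[\ln\frac{q}{2a}+\frac{a\,{\rm arccosh}(a/q)}{(a^2-q^2)^{1/2}}\right].
\end{eqnarray}
For $q=3.49$ and $\lambda=4$ the three terms are $2.65$, $-0.89$ and $-0.81$, and $A<0.95$. For a lower bound we drop the first term in Eq.~(\ref{A11}), which is nonnegative, and minimize the rest at each $z$. Since $0<x^{-1}-{\rm K}_1(x)<1/2$, this gives $A>-1/2$. Thus $|A|/q<0.273$, and Eqs.~(\ref{rate}) and (\ref{G2r}) yield
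\begin{equation}
\Gamma_{2r}=\frac{mF_{11}^2\omega_\parallel^2}{48\pi\hbar\sigma^2}\left(\frac Aq\right)^2<1\times10^2~{\rm s}^{-1}.
\end{equation}
The total rate on the film is below $4\times10^2$~s$^{-1}$. The helium-limited lifetime exceeds 2.5~ms, compared with about 35~$\mu$s on bulk helium.

Two practical effects can only be estimated here. First, a conducting substrate at a depth of 101~nm presses the electron to the surface with a mean field of about 300~V/cm, most of which is needed to keep the electron bound. Equation~(\ref{hundred}) is unaffected. The variational function $\psi_1\propto z\exp(-1.18z/r_B)$ indicates that both absolute rates grow by a factor of 2--3, which leaves $T_1$ at about 1~ms or more. Second, for a bottom with amplitude reflection coefficient $r<1$, summation of multiple reflections gives ${\mathcal C}=(1-r^2)/|1+re^{2ikh}|^2$. For the chosen thickness, $\cos2kh\ge0$ over more than 99\% of the weight of $P$. Losses therefore add about $(1-r^2)/2$ or less to the ratio (\ref{film}). A hundredfold reduction requires specular reflection at the level of 99\% or better, at a wavelength of 48~nm.

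The model itself is most reliable for the in-plane qubit, where all wavelengths far exceed the 6--7~\AA\ width of the surface \cite{Penanen00}. For the Rydberg qubit the shortest wavelengths are below 20~\AA. Atomic-scale structure, changes of the profile with curvature, and the image correction to Eq.~(\ref{A}) may then alter the numbers by factors of order one. Anharmonic conversion of a phonon into a ripplon pair is neglected. We estimate that it adds to $A$ a term of order $K\mu/2$ and changes the two-ripplon rates by up to about 25\%. We have considered only energy relaxation caused by helium. Ripplon-induced dephasing and sidebands \cite{DPS03,DP25} and electrode noise \cite{Schuster10,DPS04} limit the coherence separately.

In this paper we have replaced the cutoff in the theory of electron decay on helium by explicit vertices and bounds. The Rydberg qubit decays mainly into phonons, and its longest lifetime over all in-plane potentials and normal magnetic fields is determined to within a factor of about 2. For the in-plane qubit, the film thickness controls the phonon channel exponentially. The resulting decay rate at 5~GHz is about 70 times lower than the estimate for bulk helium \cite{Schuster10}, and about 50 times lower than the estimate $1/T_1\lesssim2\times10^4$~s$^{-1}$ obtained for the Rydberg qubit with a cutoff \cite{DPS04}.

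\end{document}
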